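# Etingof's question on filtered deformations in positive characteristic: dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof asked whether every filtered deformation of a finitely generated commutative domain in positive characteristic satisfies a polynomial identity. For filtrations by finite-dimensional subspaces, we prove this for all domains of Krull dimension at most three. In arbitrary dimension $n$, we prove it when the center of the quotient division ring has transcendence degree at least $n-3$, and when the algebra contains $n-1$ commuting algebraically independent elements.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. A *filtered deformation* is a $k$-algebra $A$ with an exhaustive filtration $k=F_0\subseteq F_1\subseteq\cdots$ by finite-dimensional subspaces such that $G=\operatorname{gr}A$ is a finitely generated commutative domain. We write $n$ for the Krull dimension of $G$, $D$ for the quotient division ring of $A$, and $Z$ for the center of $D$.

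The modular representation theory of such algebras rests on the existence of a large center, which is usually established one family at a time. Tikaradze [Ti] did this for the infinitesimal Hecke algebras of $\mathfrak{sl}_2$. Following a question of Cuadra, Etingof and Walton [CEW], Etingof asked whether the phenomenon is general.

**Question** [Et, Question 1.1]. Does every filtered deformation satisfy a polynomial identity (PI)? Equivalently, is $[D:Z]$ always finite?

Etingof proved that if $A$ is PI, then its PI degree is a power of $p$. The answer is known to be positive:

- for iterated Hopf Ore extensions (Brown and Zhang [BZ]);
- for $n\le2$ (Bell [Be]);
- when $G$ is a polynomial ring in three variables (Bell and Li [BL], who classify all such deformations).

We prove the following results, with no restriction on $p$ or on the singularities of $G$.

**Theorem A.** *Every filtered deformation with $n\le3$ is PI. More generally, for arbitrary $n$, $A$ is PI whenever $\operatorname{trdeg}_kZ\ge n-3$.*

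**Theorem B.** *For arbitrary $n$, if $A$ contains $n-1$ commuting algebraically independent elements, then $A$ is PI.*

An *elementary operator* is a map $u\mapsto\sum_i a_iub_i$ with $a_i,b_i\in A$.

**Theorem C.** *For arbitrary $n$, $A$ is PI if and only if every elementary operator $T$ with $T(F_i)\subseteq F_{i-1}$ for all $i$ is nilpotent.*

Here are some consequences.

- A four-dimensional filtered deformation is PI as soon as it has one nonscalar central element.
- If $A$ has a finitely generated PI subalgebra of Gelfand–Kirillov dimension $n-1$, then $A$ is PI, because the center of that subalgebra has transcendence degree $n-1$. By induction, in any chain $A_3\subset A_4\subset\dots\subset A_n$ of filtered deformations of dimensions $3,4,\dots,n$, every member is PI.
- The algebras $H_z$ of [Ti] have $n=5$ and contain the commuting independent elements $e^p,f^p,h^p-h,x$. So they are PI with no bound on $\deg z$.
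- A filtered deformation with $n\le 3$ in characteristic zero has PI reductions modulo almost all primes. This is the property asked about in [CEW].

We do not settle the general question in dimension $n\ge4$.

**Method.** The main tool, Proposition 3.2, produces operators that lower degrees by a large amount. It repeats a dimension count many times, gaining $\varepsilon$ in degree and losing only $O(\varepsilon^2)$ in volume at each step. A zero estimate then shows that an element with a large centralizer is algebraic over $Z$ (Theorem 4.1). In Section 5 we start from a supposed counterexample to Theorem A and construct a transcendental matrix over $D$ with a large centralizer.

Several ingredients are borrowed. Improving commutation by taking $p$-th powers appears in [Et] and [Be]. Pairing an auxiliary construction with a zero estimate is standard in transcendence theory. We also use Okounkov's counting of valuation vectors, submodular minimization as in Hamidoune's isoperimetric method, and King's stability for quiver representations.

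## 2. Preliminaries

We may assume $n\ge1$. The letter $C$ denotes positive constants that may change from line to line.

The degree function extends to $D$, and $\operatorname{gr}D$ is the ring of homogeneous fractions of $G$. Fix homogeneous generators $z_1,\dots,z_s$ of $G$ with degrees between $1$ and $c$. Put $V=F_c$, so that $F_\ell\subseteq V^\ell\subseteq F_{c\ell}$.

**Hilbert functions.** Consider a filtered ring whose associated graded ring is a quotient of $\Delta\otimes_kS$, where $\Delta$ is a division algebra in degree zero and $S$ is a finitely generated connected graded commutative algebra. Such a ring is Noetherian. By the Hilbert–Serre theorem, a nonzero finitely generated module $\mathcal M$ with a good filtration satisfies
$$\dim_\Delta \mathcal M_j=\mu j^d+O(j^{d-1}),\qquad \mu>0,$$
for an integer $d\geq 0$, called its *dimension*. For modules of dimension at most $d$, let $\mu_d$ be the coefficient of $j^d$. It is independent of the good filtration, is additive in exact sequences, and takes values in a discrete subgroup of $\mathbb Q$.

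Put $\bar A=ZA\subseteq D$, $\bar F_\ell=ZF_\ell$ and $h(\ell)=\dim_Z\bar F_\ell$. Define the integer $r$ by
$$h(\ell)=\mu\ell^r+O(\ell^{r-1}),\qquad\mu>0.$$
By Posner's theorem, $A$ is PI if and only if $r=0$. Moreover,
$$r\le n-\operatorname{trdeg}_kZ.\tag{2.1}$$
Indeed, take algebraically independent $\zeta_1,\dots,\zeta_t\in Z$ and $0\ne a\in A$ with all $a\zeta_i\in A$. Let $b$ run over a $Z$-basis of $\bar F_\ell$ chosen in $F_\ell$. The elements $a^\ell\zeta^\alpha b$ with $|\alpha|\le\ell$ are $k$-independent and lie in $F_{C\ell}$.

So Theorem A will follow once we show that $r\notin\{1,2,3\}$.

**Operators.** Let $L_a$ and $R_a$ be left and right multiplication by $a$ on $D$. Define filtered rings of operators $E\subseteq H$ by
$$E_M=\sum_{i+j=M}L(F_i)R(F_j),\qquad H_M=L(D)R(F_M).$$
Here and below, products of subspaces denote spans of products. The rings $\operatorname{gr}E$ and $\operatorname{gr}H$ are quotients of $G\otimes G$ and $D\otimes G$. Dimensions of $E$-modules are measured over $k$, and those of $H$-modules over $D$. For every $P\in H$ there is $0\neq a\in A$ with $L_aP\in E$.

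We use two standard facts.

- If $W$ is a $Z$-space, every sub-bimodule of the $D$-bimodule $D\otimes_ZW$ has the form $D\otimes_ZW'$.
- In a $D$-bimodule, a finite-dimensional left $D$-subspace that is stable under the right action of $A$ is a sub-bimodule. This holds because an injective endomorphism of that subspace is bijective.

**Lemma 2.1.**

1. *$H_M\cong D\otimes_Z\bar F_M$. In particular $\dim_DH_M=h(M)$.*
2. *A nonzero left $D$-subspace $I\subseteq H$ with $I\,L(A)\subseteq I$ contains $R_b$ for some $0\ne b\in\bar A$.*
3. *If $B\subseteq D$ is a finite-dimensional $Z$-subspace, the restriction of $L(D)R(V^j)$ to $B$ has $D$-dimension at least $\min(j+1,\dim_ZB)$.*

*Proof.* In (1), the kernel of the natural surjection is a sub-bimodule. It contains no nonzero $1\otimes w$, because $R_w(1)=w$. For (2), note that each $I\cap H_M$ is a sub-bimodule.

In (3), the restrictions increase strictly with $j$ until they become stable under $R(A)$. They then form a sub-bimodule of $\operatorname{Hom}_Z(B,D)=D\otimes_ZB^*$ containing an injective map. Such a sub-bimodule is the whole space. ∎

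**Lemma 2.2.** *For each $\mu>0$ there is $C$ such that every cyclic $H$-module $Hy$ of dimension one with $\mu_1=\mu$ satisfies $\dim_DH_jy\ge\mu j-C$ for all $j$.*

*Proof.* The associated graded module is cyclic over $D[z_1,\dots,z_s]$, where the $z_i$ are regarded as central variables. Its standard monomials for a monomial order form a $D$-basis that is closed under taking divisors.

Since growth is linear, this basis is the union of a finite set and finitely many rays $\{z^\beta z_i^t:t\ge0\}$ with $\beta_i=0$. The sum of $1/\deg z_i$ over the rays is $\mu$, so there are at most $c\mu$ rays. If $(\beta,i)$ gives a ray, so does $(\beta',i)$ for every $\beta'\le\beta$. Hence $|\beta|<c\mu$. Distinct rays share at most one monomial. Counting the monomials on the rays gives the bound. ∎

**Lemma 2.3.** *There is an integer $g$ with the following property. If $Q$ is a left $D$-space of finite dimension $e$, and $S\subseteq\operatorname{End}_D(Q)$ is a division $Z$-subalgebra algebraic over $Z$, then $\dim_ZS\le g^2e^2$.*

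*Proof.* Let $Z^{\rm alg}$ be an algebraic closure of $Z$. The ring $D\otimes_ZZ^{\rm alg}$ is a localization of a quotient of $A\otimes_kZ^{\rm alg}$, so it is Noetherian. Let $g$ be its left uniform dimension.

For a finite extension $K/Z$, the ring $D\otimes_ZK$ is simple Artinian of length at most $g$. Its nonzero modules therefore have $D$-dimension at least $[K:Z]/g$. Hence every subfield of $S$ containing $Z$ has degree at most $ge$ over $Z$.

Take a maximal subfield $K$ of $S$. It is finite over the center $Z(S)$, so $[S:Z(S)]=[K:Z(S)]^2$ by [La, §15]. This gives the bound. ∎

## 3. Operators of negative degree

Give the space $D^e$ of row vectors the degree function $\deg(u_1,\dots,u_e)=\max\deg u_i$. For a $k$-linear operator $T$ on $D^e$, put
$$\deg T=\sup_{u\ne0}\,(\deg Tu-\deg u).$$
The degree of a set of operators is the supremum of their degrees. An operator is *negative* if its degree is negative.

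Let $\mathcal E=\bigcup_{M\ge0}\mathcal E_M$ be an algebra of operators on $D^e$, filtered by finite-dimensional subspaces with $\mathcal E_0=k$. Assume that:

- $\operatorname{gr}\mathcal E$ is commutative and finitely generated;
- $L(F_M)\subseteq\mathcal E_M$ and $\deg\mathcal E_M\le M$ for all $M$.

The filtration level of an operator can be much larger than its degree. Write $\sigma(T)\in\operatorname{gr}\mathcal E$ for the symbol of $T$.

For a power $q$ of $p$, consider the vectors in $G^e$ with one entry $z^\alpha$, where $0\le\alpha_i<q$, and all other entries zero. Let $W_q\subseteq F_{csq}^e$ be a set of lifts of these vectors. The next lemma is the only place where we use the characteristic.

**Lemma 3.1.** *Let $Y\subseteq\mathcal E_M$ be a subspace with $\deg Y\le m$. Let $T\in Y^j$ satisfy $\deg T\le d$, where $d>(j-1)m+M-q$. If $\deg Tw<\deg w+d$ for all $w\in W_q$, then $\deg T<d$.*

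*Proof.* For $0\ne a\in A$ and $y\in Y$,
$$[L_a^q,y]=(\operatorname{ad}L_a)^q(y)\in\mathcal E_{M+q\deg a-q}.$$
By the Leibniz rule,
$$\deg[L_a^q,T]\le(j-1)m+M+q\deg a-q<d+q\deg a.$$
So the map of degree $d$ that $T$ induces on $(\operatorname{gr}D)^e$ commutes with $q$-th powers of nonzero homogeneous elements of $G$, and with their inverses. Over the algebra generated by these elements, $(\operatorname{gr}D)^e$ is generated by the leading terms of $W_q$. The induced map kills these leading terms, so it is zero. ∎

**Proposition 3.2.** *Suppose there are constants $\tau\ge1$ and $C$ such that:*

- **(a)** *for every $\ell\ge1$, the restrictions to $F_\ell^e$ of the elements of $\mathcal E$ span a left $D$-space of dimension at most $C\ell^\tau$;*
- **(b)** *for every $M\geq1$ there is $0\ne b\in A$ with $\mathcal E_M(F_M^e)\,b\subseteq F_{CM}^e$.*

*Let $\mathfrak p$ be a homogeneous prime of $\operatorname{gr}\mathcal E$ with $N:=\dim(\operatorname{gr}\mathcal E/\mathfrak p)\ge n+\tau$. Then for every $K>0$ there are $M\ge1$ and $T\in\mathcal E_M$ with $\sigma(T)\notin\mathfrak p$ and $\deg T\le-KM$.*

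*Proof.* Choose $N$ algebraically independent homogeneous elements of $\operatorname{gr}\mathcal E/\mathfrak p$. Take the lexicographic monomial valuation in these elements, with values in $\mathbb Z^N$, and extend it to a valuation $\nu$ of the fraction field of $\operatorname{gr}\mathcal E/\mathfrak p$. For a finite-dimensional subspace $Y\subseteq\mathcal E$, put
$$\Gamma(Y)=\{\nu(\sigma(T)):T\in Y,\ \sigma(T)\notin\mathfrak p\}\cap\mathbb Z^N .$$
Then $\Gamma(YY')\supseteq\Gamma(Y)+\Gamma(Y')$, and $\Gamma(\mathcal E_{c_0})\supseteq\{0,1\}^N$ for some $c_0$. A nontrivial linear combination of operators with distinct values has one of those values. Therefore
$$|\Gamma(Y')|\ge|\Gamma(Y)|-\dim_k(Y/Y')\qquad\text{for }Y'\subseteq Y.\tag{3.1}$$

Call a pair $(\theta,v)$ with $v>0$ *attainable* if, for a sequence of integers $M\to\infty$, there are subspaces $Y_M\subseteq\mathcal E_M$ with
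$$\deg Y_M\le(\theta+o(1))M,\qquad|\Gamma(Y_M)|\ge(v-o(1))M^N.$$
The pair $(1,c_0^{-N})$ is attainable.

**Claim.** There is a constant $C_1$, independent of $\theta$, $v$ and $\varepsilon$, with the following property. If $(\theta,v)$ is attainable, $0<\varepsilon<1/(4pcs)$ and $v>C_1\varepsilon^2$, then $(\theta-\varepsilon,\,v-C_1\varepsilon^2)$ is attainable.

The proposition follows by applying the claim $\lceil(K+2)/\varepsilon\rceil$ times, with $\varepsilon$ so small that $v$ stays positive.

To prove the claim, fix $M$ in the sequence. Put $M_1=M+c_0$, $Y=Y_M\mathcal E_{c_0}$ and $m=\deg Y$. For large $j$ put $M'=jM_1$. Then $Y^j\subseteq\mathcal E_{M'}$ and $\deg Y^j\le jm$. The set $\Gamma(Y^j)$ contains the disjoint boxes $j\gamma+\{0,\dots,j-1\}^N$ for $\gamma\in\Gamma(Y_M)$. Hence
$$|\Gamma(Y^j)|\ge j^N|\Gamma(Y_M)|.\tag{3.2}$$

Let $t=\lceil\varepsilon M'\rceil$, and choose a power $q$ of $p$ with $2t\le q<2pt$. For large $j$ we have $t\ge M_1-m$ and $W_q\subseteq F_{M'}^e$. Thus Lemma 3.1 applies to every $d$ with $jm-t<d\le jm$. Take $b$ as in (b) for $M'$.

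Fix such a $d$. To each $T\in Y^j$ with $\deg T\le d$, attach the vector
$$u(T)=\bigl(\text{component of }T(w)b\text{ in degree }d+\deg w+\deg b\bigr)_{w\in W_q}\in G^{e|W_q|}.$$
By Lemma 3.1, $u(T)=0$ if and only if $\deg T<d$.

A left $D$-linear relation among the restrictions of such operators to $W_q$ gives, on taking leading terms, a relation among the vectors $u(T)$. By (a), these vectors span a space of dimension at most $Cq^\tau$ over $\operatorname{Frac}G$. So projection onto some set of at most $Cq^\tau$ coordinates is injective on that space. By (b), each coordinate lies in one homogeneous component of $G$ of degree at most $CM'$. Hence the vectors $u(T)$ form a $k$-space of dimension at most $Cq^\tau M'^{\,n-1}$.

Now sum over the $t$ values of $d$. The subspace $Y'=\{T\in Y^j:\deg T\le jm-t\}$ has codimension at most
$$Ctq^\tau M'^{\,n-1}\le C_1\varepsilon^{1+\tau}M'^{\,n+\tau}\le C_1\varepsilon^2M'^{\,N}$$
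in $Y^j$. Letting $M\to\infty$, (3.1) and (3.2) prove the claim. ∎

From now on, an element of $E$ has the degree it has as an operator on $D$.

**Corollary 3.3.** *If $r\ge1$, there is a negative operator $T_0\in E$ whose left annihilator in $E$, and hence in $H$, is zero.*

*Proof.* Apply Proposition 3.2 to $\mathcal E=E$. Condition (a) holds with $\tau=r$ because the operators are $Z$-linear, and (b) holds with $b=1$. By Lemma 2.1(1), $\dim_kE_{2M}\ge h(M)\dim_kF_M$. So $N=\dim\operatorname{gr}E\ge n+r$.

For each of the finitely many primes $\mathfrak p$ of $\operatorname{gr}E$ with quotient of dimension $N$, we obtain a negative operator whose symbol lies outside $\mathfrak p$. Raise these operators to powers so that their symbols have the same degree. A general linear combination $T_0$ is then negative, and its symbol lies outside all these primes. So $E/ET_0$ has dimension less than $N$. By additivity of $\mu_N$, so does the left annihilator of $T_0$.

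The largest left ideal $I$ of $E$ of dimension less than $N$ is two-sided. If $I\ne0$, apply Lemma 2.1(2) to $L(D)I$ and clear denominators. This shows that $I$ contains an operator $L_aR_b$ with $a,b\ne0$. That operator is bijective on $D$, so $I\supseteq EL_aR_b\cong E$, which is impossible. Thus $I=0$. ∎

**Proof of Theorem C.** If $A$ is not PI, then $T_0$ lowers the filtration. It is not nilpotent on $A$: by Lemma 2.1(2), an element of $H$ that vanishes on $A$ is zero. If $A$ is PI, then $\bar A=\bar F_\ell$ for some $\ell$, so an elementary operator $T$ that lowers the filtration satisfies $T^{\ell+1}=0$. ∎

**Lemma 3.4.** *If $\mathcal T\subseteq E$ is a finite-dimensional space of negative operators, then $(\deg\mathcal T^i)/i\to-\infty$.*

*Proof.* The numbers $a_i=-\deg\mathcal T^i$ are superadditive, so $a_i/i$ tends to a limit $a\in[1,\infty]$. Suppose $a<\infty$.

Fix $i$ and put $Y=\mathcal T^i$, with $Y\subseteq E_M$. For large $j$, choose a power $q$ of $p$ with
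$$\frac{ja_i}{pcs}\le q<\frac{ja_i}{cs}.$$
Then $Y^j$ kills $W_q$, because $A$ has no nonzero elements of negative degree. Repeated use of Lemma 3.1 gives $\deg Y^j\le-(j-1)a_i+M-q$. Letting $j\to\infty$ yields
$$a\ge\Bigl(1+\frac1{pcs}\Bigr)\frac{a_i}{i}.$$
This is false for large $i$. ∎

## 4. Elements with a large centralizer

**Theorem 4.1.** *Let $Q$ be a left $D$-space with basis $v_1,\dots,v_e$. Let $x\in\operatorname{End}_D(Q)$, and let $\mathcal C\subseteq\operatorname{End}_D(Q)$ be a division $k$-subalgebra commuting with $x$. If*
$$\liminf_{\ell\to\infty}\ \ell^{-2}\dim_{\mathcal C}\sum_i\mathcal CF_\ell v_i=0,$$
*then $x$ is algebraic over $Z$.*

*Proof.* Identify $Q$ with $D^e$. Suppose $x$ is transcendental over $Z$. The kernel of the action of the polynomial ring $D[x]$ on $Q$ is a sub-bimodule meeting $Z[x]$ trivially, so it is zero.

Filter $\mathcal E=A[x]$ by giving $x$ a large positive weight. Then $\operatorname{gr}\mathcal E=G[x]$ is a domain of dimension $n+1$. We check the hypotheses of Proposition 3.2 with $\tau=1$.

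*Condition (a).* The spaces $\sum_i\mathcal CF_\ell v_i$ form a good filtration of a $\mathcal C\otimes_kA$-module. Its dimension is an integer less than two, so these spaces have $\mathcal C$-dimension $O(\ell)$. Since the operators in $D[x]$ are $\mathcal C$-linear, (a) follows.

*Condition (b).* The operator $x$ is right multiplication by a matrix $X=a^{-1}X_0$, where $0\neq a\in F_{c'}$ and $X_0\in\operatorname{Mat}_e(F_{c'})$ for some $c'$. Consider the $k$-linear equations
$$aB_{j+1}=X_0B_j\quad(0\le j<M),\qquad B_0=b\cdot\mathrm{Id},$$
in the unknowns $b\in F_\ell$ and $B_1,\dots,B_M\in\operatorname{Mat}_e(F_\ell)$. There are $(Me^2+1)\dim F_\ell$ unknowns and at most $Me^2\dim F_{\ell+c'}$ equations. Since $\dim F_{\ell+c'}/\dim F_\ell=1+O(1/\ell)$, there is a nonzero solution with $\ell\le CM$. Necessarily $b\ne0$. Thus
$$X^jb\in\operatorname{Mat}_e(F_{CM})\qquad(0\le j\le M),\tag{4.1}$$
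and (b) follows.

By Proposition 3.2, for every $K$ there are $M\geq1$ and $0\ne T\in\mathcal E_M$ with $\deg T\le-KM$. We show that this is impossible.

Let $I_j$ be the left $D$-space of polynomials in $D[x]$ of $x$-degree at most $M$ that kill $(V^j)^e$. If $I_j=I_{j+1}$, then $I_j$ is stable under right multiplication by $V$, so it is a sub-bimodule. It then kills $Q$ and must be zero. Hence $I_{M+1}=0$.

It follows that a nonzero $T\in\mathcal E_M$ has $Tw\ne0$ for some $w\in F_{c(M+1)}^e$. By (4.1), $T(w)b\in A^e$ with $\deg b\le CM$. Therefore
$$\deg T\ge\deg Tw-\deg w\ge-CM,$$
with $C$ independent of $T$ and $M$. This is a contradiction. ∎

**Corollary 4.2.** *If $r\le2$, then $r=0$.*

*Proof.* Suppose $x\in\bar A$ is transcendental over $Z$. Let $\mathcal C=Z(x)$ act on $Q=D$ by right multiplication. If $y_1,\dots,y_t\in F_\ell$ are $\mathcal C$-independent, then the elements $y_ix^j$ with $j\le\ell$ are $Z$-independent in $\bar F_{C\ell}$. So $t=O(\ell^{r-1})$, which contradicts Theorem 4.1.

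Hence $\bar A$ is a domain algebraic over $Z$, and so it is a division ring. By Lemma 2.3 it is finite-dimensional over $Z$. ∎

**Proof of Theorem B.** Let $x_1,\dots,x_{n-1}$ be the given elements, and let $\mathcal C=k(x_1,\dots,x_{n-1})$ act on $D$ by right multiplication. Counting over $k$ as in the preceding proof gives $\dim_{\mathcal C}F_\ell\,\mathcal C=O(\ell)$. By Theorem 4.1, each $x_i$ is algebraic over $Z$. So $\operatorname{trdeg}_kZ\ge n-1$. Now apply (2.1) and Corollary 4.2. ∎

## 5. Proof of Theorem A

By (2.1) and Corollary 4.2, it remains to exclude $r=3$. **Assume from now on that $r=3$.** We will construct an endomorphism that contradicts Theorem 4.1.

For a $Z$-subspace $B\subseteq\bar A$, put $B_\ell=B\cap\bar F_\ell$. Call a $Z$-linear map $\psi$ on $B$ *big* if $\dim_Z\psi(B_\ell)$ is not $O(\ell)$. Call $B$ big if its identity map is big. Additivity of dimension gives the following principle.

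**Splitting principle.** If $\psi$ is big and its target has a finite filtration $0=X_0\subseteq\dots\subseteq X_m$ by $Z$-subspaces, then one of the induced maps $\psi^{-1}(X_i)\to X_i/X_{i-1}$ is big.

Since $E$ is Noetherian, the left ideal generated by all negative operators is generated by a finite-dimensional space $\mathcal T$ of negative operators. Put
$$J=H\mathcal T,\qquad \Omega=\{u\in\bar A:\mathcal Tu=0\}.$$
A *word* is a product of elements of a fixed basis of $\mathcal T$. The empty word is $1$.

### 5.1. The common kernel

**Lemma 5.1.** *$\Omega$ is big.*

*Proof.* By Lemma 3.4, $\mathcal T^m\bar F_\ell=0$ for some positive integer $m=m(\ell)=o(\ell)$. List the words of length less than $m$ as $t_1,t_2,\dots$, in order of decreasing length. Put
$$K_i=\{u\in\bar F_\ell:t_ju=0\text{ for all }j<i\},\qquad d_i=\dim_Zt_iK_i.$$
Then $t_iK_i\subseteq\Omega_\ell$ and $\sum d_i=h(\ell)$.

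The operators in $L(D)R(V^m)t_i$ lie in $H_{Cm}$ and kill $K_{i+1}$. By Lemma 2.1(3), their restrictions to $K_i$ have $D$-dimension at least $\min(m,d_i)$. Since the $K_i$ decrease, it follows that
$$\sum_i\min(m,d_i)\le\dim_DH_{Cm}\le Cm^3.$$
So at most $Cm^2$ of the $d_i$ exceed $m$, and
$$h(\ell)\le Cm^3+Cm^2\dim_Z\Omega_\ell.$$
As $h(\ell)$ has order $\ell^3$ and $m=o(\ell)$, we get $\dim_Z\Omega_\ell/\ell\to\infty$. ∎

**Lemma 5.2.** *There is $0\ne b\in\bar A$ such that $(HR_b+J)/J$ has dimension at most one.*

*Proof.* For $i\ge1$, let $J_i$ be the left ideal of $H$ generated by the operators in $E$ of degree at most $-i$. Thus $J_1=J$.

By Corollary 3.3, the Hilbert function of $H/HT_0^m$ is at most $h(M)-h(M-Cm)$. So this module has dimension at most two, with $\mu_2\le Cm$. By Lemma 3.4, $T_0^m\in J_i$ for some $m=o(i)$. Hence $\mu_2(H/J_i)=o(i)$. These numbers are nondecreasing and lie in a discrete subgroup of $\mathbb Q$. So for some $i$,
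$$\mu_2(H/J_i)=\mu_2(H/J_{i+c}).$$

Let $I/J_i$ be the largest submodule of $H/J_i$ of dimension at most one. Then $I/J_{i+c}$ also has dimension at most one. For $a\in V$, right multiplication by $L_a$ induces a homomorphism $H/J_{i+c}\to H/J_i$. It must send $I/J_{i+c}$ into $I/J_i$. Thus $I\,L(A)\subseteq I$.

Since $I\ne0$, Lemma 2.1(2) gives $R_b\in I$ for some $b\ne0$. This $b$ works because $J_i\subseteq J$. ∎

### 5.2. A module of dimension one

The ring $E$ is unchanged when left and right are interchanged. So everything above also holds for $H^\circ=R(D)L(A)$, filtered by $H^\circ_M=R(D)L(F_M)$.

For a $Z$-subspace $U\subseteq\bar A$, let $\mathcal M(U)$ and $\mathcal M^\circ(U)$ be the cyclic modules of restrictions to $U$ of the operators in $H$ and in $H^\circ$. If $U$ is infinite-dimensional over $Z$, both have dimension at least one by Lemma 2.1(3).

**Lemma 5.3.** *There is a big subspace $U\subseteq\bar A$ such that:*

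1. *$\mathcal M(U)$ has dimension one, and each of its nonzero submodules has finite codimension over $D$;*
2. *$\mathcal T^m(UU)=0$ for some $m$.*

*Proof.* Consider the big subspaces $U$ for which both $\mathcal M(U)$ and $\mathcal M^\circ(U)$ have dimension one. By Lemma 5.1, Lemma 5.2 and its mirror image, $a\Omega b$ is such a subspace for suitable nonzero $a,b\in\bar A$. Among these subspaces, take those that minimize
$$\mu_1(\mathcal M(U))+\mu_1(\mathcal M^\circ(U)).$$
Among the minimizers, choose $U$ whose annihilator in $E$ is maximal.

Let $P\in E$ be nonzero on $U$. The two modules attached to $U\cap\ker P$ are quotients of those attached to $U$, and its annihilator is strictly larger. So $U\cap\ker P$ is not big, and therefore $PU$ is big.

The two modules attached to $PU$ are the submodules of $\mathcal M(U)$ and $\mathcal M^\circ(U)$ generated by $P|_U$. By minimality, each has the same $\mu_1$ as the ambient module, and hence has finite codimension. Clearing denominators, we obtain (1) and its mirror image.

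Next we prove a bound of Bézout type:
$$\dim_Z(U\cap\ker P)\le C(M+1)\quad\text{if }P\in H_M\cup H_M^\circ\text{ and }P|_U\ne0.\tag{5.1}$$
By symmetry, take $P\in H_M$. Put $\mathcal M=\mathcal M(U)$, $\mu=\mu_1(\mathcal M)$ and $y=P|_U$. Then $H_jy\subseteq\mathcal M_{j+M}$, and
$$\dim_D\mathcal M_{j+M}\le\mu(j+M)+C,\qquad\dim_DH_jy\ge\mu j-C.$$
The second inequality is Lemma 2.2, so its constant does not depend on $P$. Thus $\dim_D\mathcal M/Hy\le C(M+1)$. The module $\mathcal M(U\cap\ker P)$ is a quotient of $\mathcal M/Hy$, so Lemma 2.1(3) gives (5.1).

Every $T\in\mathcal T^{2\ell+1}$ lies in $E_{C\ell}$ and kills $\bar F_{2\ell}$. Since $U$ is big, we can choose $\ell$ so that $\dim_ZU_\ell$ exceeds the bound in (5.1) for $M=C\ell$.

For $u\in U_\ell$, the operator $TL_u\in H_{C\ell}$ kills $U_\ell$, so it kills $U$. Consequently, for every $u'\in U$, the operator $TR_{u'}\in H^\circ_{C\ell}$ kills $U_\ell$, so it too kills $U$. This proves (2). ∎

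Fix this $U$ and put $\mathcal M=\mathcal M(U)$. For $0\ne w\in\bar A$, the operator $R_w$ acts injectively on $\mathcal M$, since it multiplies the values of an operator on the right by $w$.

**Lemma 5.4.** *There are a finitely generated $H$-module $\mathcal N$ of dimension one, a subspace $B\subseteq U$, and a big map*
$$\delta:B\to\operatorname{Hom}_H(\mathcal N,\mathcal M),\qquad u\mapsto\delta_u,$$
*such that every nonzero $\delta_u$ is injective. Moreover, for each $y\in\mathcal N$ there are finitely many $c_i\in D$ and $y_i\in\mathcal M$ with*
$$\delta_u(y)=\sum_ic_i\,u\,y_i\qquad\text{for all }u\in B.\tag{5.2}$$

*Proof.* Put $\mathcal L=H/H\mathcal T^m$, with $m$ as in Lemma 5.3(2). For $u\in U$, the rule $P\mapsto PL_u|_U$ defines a homomorphism $\mathcal L\to\mathcal M$. The resulting map $U\to\operatorname{Hom}_H(\mathcal L,\mathcal M)$ is injective, hence big, and it has the form (5.2).

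Filter $\mathcal L$ by adjoining the words of length less than $m$ one at a time, in order of decreasing length. Each factor is a quotient of $H/J$. By Lemma 5.2, we can refine this filtration so that each factor is of one of three kinds:

- generated by an element killed by $R_b$;
- finite-dimensional over $D$;
- of dimension one, with all proper quotients finite-dimensional over $D$.

The last two kinds come from critical composition series of modules of dimension at most one.

Factors of the first kind have no nonzero maps to $\mathcal M$, because $R_b$ is injective on $\mathcal M$. By Lemma 5.3(1), $\mathcal M$ has no nonzero submodule that is finite-dimensional over $D$. So factors of the second kind also have no nonzero maps to $\mathcal M$, and every nonzero map from a factor of the third kind is injective.

Now apply the splitting principle to the induced filtration of $\operatorname{Hom}_H(\mathcal L,\mathcal M)$. ∎

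The module $\mathcal N$ embeds in $\mathcal M$. So $\mu_1(\mathcal N)=\mu_1(\mathcal M)$, each $R_w$ with $w\neq0$ is injective on $\mathcal N$, and $\mathcal N$ has no nonzero submodule that is finite-dimensional over $D$. Fix a good filtration of $\mathcal N$. Applying (5.2) to generators gives
$$\delta_u(\mathcal N_j)\subseteq\mathcal M_{j+C}\qquad\text{for all }u\in B\text{ and all }j.\tag{5.3}$$

### 5.3. Passing to a finite-dimensional space

Call a $Z$-subspace $B'\subseteq B$ *thick* if $\dim_Z(B_\ell/B'_\ell)=O(\ell)$. Finite intersections of thick subspaces are thick, and $\delta$ is nonzero on every thick subspace.

Let $P\subseteq\mathcal N$ be a finite-dimensional $D$-subspace. By (5.3), the spaces
$$\delta(B')P=\sum_{u\in B'}\delta_u(P)$$
are finite-dimensional over $D$. As $B'$ runs over the thick subspaces, there is therefore a smallest one. Call it $P^\sharp$. It equals $\delta(B')P$ for all sufficiently small thick $B'$.

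The operation $P\mapsto P^\sharp$ preserves sums and inclusions, and $(R_wP)^\sharp=R_wP^\sharp$. Put
$$\varphi(P)=\dim_DP^\sharp-\dim_DP.$$
Then $\varphi\ge0$, because nonzero $\delta_u$ are injective. Also $\varphi(R_wP)=\varphi(P)$ for $w\ne0$, and
$$\varphi(P+P')+\varphi(P\cap P')\le\varphi(P)+\varphi(P').\tag{5.4}$$

By (5.3) and the equality $\mu_1(\mathcal N)=\mu_1(\mathcal M)$, the numbers $\varphi(\mathcal N_j)$ are bounded. So the nondecreasing sequence of integers $\min\{\varphi(P):P\supseteq\mathcal N_j\}$ has a constant value $\kappa$ for $j\ge j_0$. Choose $j_0$ with $\mathcal N_{j_0}\ne0$.

Call $P$ *tight* if $P\supseteq\mathcal N_{j_0}$ and $\varphi(P)=\kappa$. Every finite-dimensional subspace lies in a tight one. By (5.4), sums of tight subspaces are tight.

Choose a tight $P_0\supseteq R(V)\mathcal N_{j_0}$. Suppose $P\supseteq P_0$ is tight and $0\ne w\in V$. Then $P\cap R_wP=R_wP'$ for some $P'\supseteq\mathcal N_{j_0}$, so $\varphi(P\cap R_wP)\ge\kappa$. By (5.4), $P+R_wP$ is tight. It follows that all the spaces
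$$P_j=R(V^j)P_0$$
are tight. They satisfy $\dim_DP_j=O(j)$. They increase strictly, since otherwise one of them would be a submodule of $\mathcal N$.

Given tight subspaces $P\subseteq P'$, choose a thick $B'$ with $\delta(B')P=P^\sharp$ and $\delta(B')P'=P'^\sharp$. We obtain a family of $D$-linear maps
$$\bar\delta_u:P'/P\longrightarrow P'^\sharp/P^\sharp\qquad(u\in B')$$
between two spaces of equal dimension. Denote this family by $[P'/P]$. A *morphism* between two families indexed by $B'$ is a pair $(f,f^\sharp)$ of $D$-linear maps, on sources and on targets, that intertwines all the $\bar\delta_u$.

Call $[P'/P]$ *simple* if $P\ne P'$ and no tight subspace lies strictly between them. In that case, the images of any nonzero proper subspace of the source span a space of strictly greater dimension. The images of the whole source span the target.

A nonzero morphism between simple families is an isomorphism. To see this, note that the expansion property gives $\dim\ker f^\sharp\ge\dim\ker f$ and $\dim\operatorname{im}f^\sharp\ge\dim\operatorname{im}f$. Sources and targets have equal dimensions, so both are equalities. Strict expansion then forces each of $\ker f$ and $\operatorname{im}f$ to be zero or the whole space.

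In particular, the endomorphisms of a simple family form a division $Z$-algebra, which embeds in $\operatorname{End}_D(P'/P)$.

**Lemma 5.5.** *Some simple family has an endomorphism that is transcendental over $Z$.*

*Proof.* Suppose not. Fix $\ell$. Refine $P_0\subset\dots\subset P_{2\ell+1}$ to a maximal chain of tight subspaces with the same endpoints. Choose one thick $B'$ that works for every member of this chain. Let $e_1,e_2,\dots$ be the $D$-dimensions of the successive quotients, so that $\sum e_i=O(\ell)$.

By Lemma 2.3, the space of morphisms from the $i$-th simple factor to the $j$-th has $Z$-dimension at most $g^2e_ie_j$. By left exactness of $\operatorname{Hom}$,
$$\dim_Z\operatorname{Hom}\bigl([P_{\ell+1}/P_0],\,[P_{2\ell+1}/P_\ell]\bigr)\le g^2\sum_{i,j}e_ie_j=O(\ell^2).$$

On the other hand, each $w\in ZV^\ell$ defines such a morphism through $R_w$, since the maps $\delta_u$ are $H$-linear. If $w\ne0$, this morphism is nonzero, because
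$$\dim_DR_wP_{\ell+1}=\dim_DP_{\ell+1}>\dim_DP_\ell.$$
Hence $h(\ell)\le\dim_ZZV^\ell=O(\ell^2)$, contrary to $r=3$. ∎

### 5.4. The contradiction

Take a simple family $[P'/P]$, indexed by $B'$, with a transcendental endomorphism $(x,x^\sharp)$. Every nonzero polynomial in $x$ over $Z$ is invertible on $P'/P$.

The map $u\mapsto\bar\delta_u$ is big on $B'$. Otherwise its kernel $B''$ would be thick, and we would have
$$P'^\sharp\subseteq\delta(B'')P'\subseteq P^\sharp.$$
This is impossible, since $\dim_DP'^\sharp/P^\sharp=\dim_DP'/P>0$.

Regard $P'/P$ and $P'^\sharp/P^\sharp$ as modules over the polynomial ring $D[X]$, with $X$ acting by $x$ and by $x^\sharp$. The maps $\bar\delta_u$ are $D[X]$-linear. Choose composition series of both modules and apply the splitting principle. We obtain simple subquotients $Q$ of $P'/P$ and $Q'$ of $P'^\sharp/P^\sharp$, and a big map from a subspace $\tilde B\subseteq B'$ to $\operatorname{Hom}_{D[X]}(Q,Q')$.

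In particular $Q\cong Q'$. Fixing an isomorphism gives a big map
$$\gamma:\tilde B\to\mathcal C:=\operatorname{End}_{D[X]}(Q).$$
Here $\mathcal C$ is a division algebra commuting with the action of $x$ on $Q$, and this action is transcendental over $Z$.

For $v\in Q$, the vector $\gamma_u(v)$ is obtained by lifting $v$ to $\mathcal N$, applying $\delta_u$, and then applying a $D$-linear map $\mathcal M\to Q$ that does not depend on $u$. So by (5.2), for any basis $v_1,\dots,v_e$ of $Q$,
$$\gamma_u(v_j)=\sum_ic_{ij}\,u\,w_{ij}\qquad(u\in\tilde B)$$
with finitely many fixed $c_{ij}\in D$ and $w_{ij}\in Q$. After multiplying the $v_j$ by nonzero elements of $A$, we may assume that all $c_{ij}$ lie in $A$.

Let $y_1,\dots,y_t\in\sum_jF_\ell v_j$ be linearly independent over $\mathcal C$. Then
$$\bigoplus_{a=1}^t\gamma(\tilde B_\ell)\,y_a\ \subseteq\ \sum_{i,j}\bar F_{2\ell+C}\,w_{ij}.$$
Taking dimensions over $Z$ gives $t\cdot\dim_Z\gamma(\tilde B_\ell)\le C\ell^3$. Since $\gamma$ is big,
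$$\liminf_{\ell\to\infty}\ \ell^{-2}\dim_{\mathcal C}\sum_j\mathcal CF_\ell v_j=0.$$
By Theorem 4.1, the action of $x$ on $Q$ is algebraic over $Z$. This contradiction excludes $r=3$ and completes the proof of Theorem A. ∎

## References

[Be] J. P. Bell, *Filtered deformations of commutative algebras of Krull dimension two*, Math. Z. (2023).

[BL] J. Bell and B. Li, *Filtered deformations of three-variable polynomial algebras*, arXiv:2609.06710.

[BZ] K. A. Brown and J. J. Zhang, *Iterated Hopf Ore extensions in positive characteristic*, arXiv:2004.14702.

[CEW] J. Cuadra, P. Etingof and C. Walton, *Semisimple Hopf actions on Weyl algebras*, Adv. Math. 282 (2015).

[Et] P. Etingof, *A PI degree theorem for quantum deformations*, arXiv:1602.06480.

[La] T. Y. Lam, *A First Course in Noncommutative Rings*, Graduate Texts in Mathematics 131, Springer.

[Ti] A. Tikaradze, *Infinitesimal Hecke algebras of $\mathfrak{sl}_2$ in positive characteristic*, arXiv:0711.4867.
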